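\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\cC{\mathcal{C}}
\def\cZ{\mathcal{Z}}
\def\ol{\overline}
\numberwithin{equation}{section}

\begin{document}
\title[Fano manifolds and nonnegative mixed curvature]{Fano manifolds and nonnegative mixed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Zheng proved that a compact K\"ahler manifold with CQB$_1\ge0$ or $^d$CQB$_1\ge0$ is Fano if it has no flat de Rham factor. We reach the same conclusion from the single inequality $H\le\kappa\Ric$, where $H$ is the holomorphic sectional curvature and $\kappa\ge2$ is any constant. Neither strict positivity at a point nor a sign of the Ricci curvature is assumed. Both earlier conditions imply this inequality, and every Fano manifold has a metric satisfying it, so the result characterizes Fano manifolds. For $\kappa<0$ the same proof shows that the canonical bundle is ample. The statement fails for $0<\kappa\le1$. For $1<\kappa<2$ we prove that the anticanonical bundle is nef.
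\end{abstract}

\maketitle

\section{Introduction}

The cross quadratic bisectional curvature (CQB) and its dual ($^d$CQB) were introduced by Ni \cite{N}. On a K\"ahler manifold $(M^n,g)$, $n\ge2$, the rank one conditions CQB$_1\ge0$ and $^d$CQB$_1\ge0$ read, respectively,
\begin{equation}\label{eq:cqb}
|X|^2\Ric(Y,\ol Y)\mp R(X,\ol X,Y,\ol Y)\ge0,\qquad X,Y\in T'M.
\end{equation}
Ni and Zheng \cite{NZ} showed that under either condition a compact $M$ is Fano, unless its universal cover has a flat de Rham factor. Their proof follows B\"ohm and Wilking \cite{BW} and uses the K\"ahler-Ricci flow. It depends on the fact that, by \eqref{eq:cqb}, $\Ric(Y,\ol Y)$ controls all the bisectional curvatures at $Y$.

In this article we show that a one-sided bound on $H(X)=R(X,\ol X,X,\ol X)$ is enough. For a constant $\kappa$ consider the condition
\begin{equation}\tag{$*_\kappa$}
H(X)\le\kappa\,|X|^2\Ric(X,\ol X),\qquad X\in T'M.
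\end{equation}
Summing \eqref{eq:cqb} over a unitary frame gives $\Ric\ge0$. On unit vectors the first condition also gives $H\le\Ric$, and the second gives $H\le n\Ric$. So both imply $(*_n)$. Recall that the numerical dimension of a nef class $[\alpha]$ is the largest $\nu$ with $[\alpha]^\nu\neq0$.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a compact K\"ahler manifold satisfying $(*_\kappa)$ for some $\kappa\ge2$. Then $c_1(M)$ is nef. If $\nu$ is its numerical dimension, then the universal cover of $M$ is holomorphically isometric to ${\mathbb C}^{n-\nu}\times M_1$ with $M_1$ Fano. In particular, if there is no flat de Rham factor, then $M$ is Fano.
\end{theorem}

A Fano manifold has a metric with $\Ric>0$ by Yau's theorem \cite{Y}, and such a metric satisfies $(*_\kappa)$ for large $\kappa$. So the hypothesis is also necessary:

\begin{corollary}\label{cor:char}
A compact complex manifold is Fano if and only if it has a K\"ahler metric with no flat de Rham factor which satisfies $(*_\kappa)$ for some $\kappa\ge2$.
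\end{corollary}

In contrast, some Fano manifolds have no metric satisfying either of the conditions \eqref{eq:cqb}; see \S6. The fibration statement of \cite{NZ} extends as well.

\begin{corollary}\label{cor:alb}
Under the assumptions of Theorem \ref{thm:main}, a finite cover of $M$ is a holomorphic and metric fiber bundle over its Albanese torus, with Fano fiber.
\end{corollary}

For $\kappa>0$, condition $(*_\kappa)$ is the nonnegativity of the mixed curvature $\kappa\Ric-H$ of Chu, Lee and Tam \cite{CLT}. The closest earlier result is due to Chu, Lee and Zhu \cite{CLZ}. For $\kappa>1$ they split the universal cover as ${\mathbb C}^k\times\prod X_j$, where the $X_j$ are compact, projective, and have non-pseudoeffective canonical bundle. For $\kappa\ge2$, Theorem \ref{thm:main} shows that these factors are Fano. Ni \cite{N} proved the Fano property for $\kappa=1$ when $h^{1,1}=1$ and the metric is locally irreducible. Watanabe \cite{W} obtained an algebraic version of the CQB$_1$ case, in which an exterior power of the tangent bundle is nef. The conjectures of \cite{NZ} on K\"ahler C-spaces, which we do not discuss, were settled by Li and Petersen \cite{LP}.

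Our proof also covers the non-positive side.

\begin{theorem}\label{thm:neg}
Let $(M^n,g)$ be a compact K\"ahler manifold satisfying $(*_\kappa)$ for some $\kappa<0$. Then $K_M$ is nef, of some numerical dimension $\nu$, and the flat de Rham factor has dimension $n-\nu$. If there is no flat factor, then $K_M$ is ample.
\end{theorem}

Here nefness is due to \cite{CLT}, and ampleness was known under quasi-negativity \cite{CLT,Zh}. The case $\kappa=0$, that is $H\le0$, was studied by Heier, Lu, Wong and Zheng \cite{HLWZ} and is treated in the recent preprints \cite{P1,P2}. We neither use nor claim it.

For every $0<\kappa\le1$ the conclusion of Theorem \ref{thm:main} is false. The best possible range would therefore be $\kappa>1$. We do not reach it: for $1<\kappa<2$ we prove only that $c_1(M)$ is nef, and that $M$ is Fano if $c_1^n>0$. We also make no assertion about the K\"ahler-Ricci flow.

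We start from the Monge-Amp\`ere method of Wu and Yau \cite{WY} and Royden's lemma \cite{Ro}, as developed in \cite{TY,DT,CLT}. In those works, negativity of the curvature at a point prevents the volume from collapsing. We let it collapse and study the limit. Much as in Uhlenbeck and Yau \cite{UY}, the normalized inverse metrics converge to a weakly holomorphic distribution, which turns out to have totally geodesic leaves (\S3). A recurrence argument shows that the leaves are flat and forces the Ricci curvature to have a sign (\S4). This step uses that the normal metric is quadratic along a flat leaf, a fact exploited for compact leaves in \cite{HLWZ}. A heat flow argument then shows that the distribution is parallel (\S5).

\section{Mixed curvature and nefness}

Throughout, $M$ is compact and connected, $\omega$ and $\rho\in2\pi c_1(M)$ are the K\"ahler and Ricci forms of $g$, and $dV=\omega^n$. We identify real $(1,1)$-forms with Hermitian forms. If $b$ is a Hermitian endomorphism of $T'M$ with eigenvalues $b_i$ in a unitary frame $\{E_i\}$, we write
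$$\chi(b)=\sum b_i\,\chi(E_i,\ol E_i),\qquad R(b,b)=\sum b_ib_jR_{i\bar ij\bar j}.$$
Constants $C$ never depend on the parameter $t$ below.

Let $\theta$ be a closed real $(1,1)$-form such that
$$\cC(X):=|X|^2\theta(X,\ol X)-H(X)\ge0 .$$
For $b\ge0$, let $X$ be the complex Gaussian vector with covariance $b$. The mean of $\frac12\cC(X)$ is
$$\cC(b):=\tfrac12\big(\theta(b)\tr b+\theta(b^2)\big)-R(b,b)\ge0.$$
This is Royden's lemma. Note that $\cC(b)=0$ forces $\cC(X)=0$ for all $X$ in the image of $b$.

Put $\alpha=\theta/2-\rho$. Whenever $[\alpha]+t[\omega]$ is a K\"ahler class, the Aubin-Yau theorem \cite{Y} gives a K\"ahler metric $g_t$ with
\begin{equation}\label{eq:MA}
\omega_t=\alpha+t\omega+\ddb u_t,\quad \omega_t^n=e^{u_t}\omega^n,\quad \Ric(\omega_t)=\tfrac12\theta+t\omega-\omega_t.
\end{equation}
Let $\iota:(T'M,g_t)\to(T'M,g)$ be the identity map, and set
$$a=\iota\iota^*,\qquad \tau=\tr a=\tr_{g_t}g,\qquad Q_t=a/\tau .$$
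Thus $a$ is the inverse of $g_t$, with eigenvalues $a_1\ge\dots\ge a_n$. We write $\Delta=g_t^{k\bar l}\partial_k\partial_{\bar l}$, and $|\cdot|_t$ when derivative indices are measured by $g_t$. The Chern-Lu formula
$$\Delta\tau=|\nabla\iota|_t^2+\Ric(\omega_t)(a^2)-R(a,a)$$
and \eqref{eq:MA} give
\begin{align}
\Delta\tau&=|\nabla\iota|_t^2+\tau^2\cC(Q_t)+t|a|^2-\tau-\tfrac12\tau\,\theta(a),\label{eq:tau}\\
\Delta\log\tau&=G+\tau\,\cC(Q_t)+t\tau|Q_t|^2-1-\tfrac12\theta(a),\label{eq:logtau}
\end{align}
where $G=\tau^{-1}|\nabla\iota-\iota\,\partial\log\tau|_t^2$. Since $\iota$ is holomorphic, $\nabla_kQ_t=\tau^{-1}(\nabla_k\iota-\iota\,\partial_k\log\tau)\iota^*$. By the polar decomposition of $\iota$,
\begin{equation}\label{eq:Z}
\nabla_kQ_t=Z_kQ_t^{1/2},\qquad \sum a_k|Z_k|^2=G .
\end{equation}

From now until the end of \S5 we assume $(*_\kappa)$ with $\kappa>2$ or $\kappa<0$, and take $\theta=\kappa\rho$. Then
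$$\alpha=(\tfrac\kappa2-1)\rho,\qquad \theta=2p\alpha,\qquad p=\frac{\kappa}{\kappa-2}>0 .$$
Since $\alpha(a)=n-t\tau-\Delta u_t$, equation \eqref{eq:logtau} becomes
\begin{equation}\label{eq:v}
\Delta(\log\tau-pu_t)=G+\tau\,\cC(Q_t)+t\tau(|Q_t|^2+p)-(1+pn).
\end{equation}

\begin{proposition}\label{prop:nef}
The class $[\alpha]$ is nef.
\end{proposition}

\begin{proof}
Let $t_0$ be the infimum of those $t$ for which $[\alpha]+t[\omega]$ is K\"ahler, and suppose $t_0>0$. For $t\in(t_0,t_0+1]$ the maximum principle gives $u_t\le C$. At a maximum point of $\log\tau-pu_t$ we have $\tau\le C$ by \eqref{eq:v}, hence $e^{u_t}\ge(n/\tau)^n\ge C^{-1}$ there. It follows that $\tau\le C$ everywhere, so $\omega_t\ge C^{-1}\omega$. For $t$ close to $t_0$ this contradicts the definition of $t_0$.
\end{proof}

The next statement holds under $(*_\kappa)$ for any $\kappa$.

\begin{proposition}\label{prop:big}
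If $L=K_M$ or $L=-K_M$ is nef and $L^n>0$, then $L$ is ample.
\end{proposition}

\begin{proof}
The bundle $L$ is big \cite{DP}, so $M$ is Moishezon and K\"ahler, hence projective. By the base point free theorem \cite{KM}, $L$ is semiample. If it is not ample, some curve has $L$-degree zero. Write $L\equiv A+D$ with $A$ ample and $D$ effective. Then $K_M+\epsilon D$ is negative on this curve, and $(M,\epsilon D)$ is klt for small $\epsilon>0$. The cone theorem \cite{KM} gives a nonconstant map $f:{\mathbb P}^1\to M$ with $\deg f^*L=0$. But the curvature of $f^*g$ is at most $H$, so the Gauss-Bonnet formula yields
\begin{equation}\label{eq:GB}
\kappa\int_{{\mathbb P}^1}f^*\rho\ge4\pi,
\end{equation}
a contradiction.
\end{proof}

\section{Totally geodesic leaves}

In \S\S3--5 we suppose that $m=n-\nu\ge1$, where $\nu$ is the numerical dimension of $[\alpha]$. Then $\int\omega_t^n\sim ct^m$ as $t\to0$, with $c>0$. We pass to subsequences freely.

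The functions $\varphi_t=u_t-\sup u_t$ are uniformly quasi-plurisubharmonic. So they are bounded in $W^{1,1}$ and converge almost everywhere to a finite function $\varphi$. The probability measure $d\mu_t=\omega_t^n/\int\omega_t^n$ equals $c_te^{\varphi_t}dV$ with $C^{-1}\le c_t\le C$. In particular $\omega_t^n\le Ct^m\omega^n$, so $\min\tau\to\infty$. We will also use
\begin{equation}\label{eq:CS}
|\nabla f|^2\le \tr_gg_t\,|\nabla f|_t^2,\qquad\int\tr_gg_t\,dV\le C .
\end{equation}

Put $v=\log\tau-p\varphi_t$. Integrating \eqref{eq:v} gives
\begin{equation}\label{eq:E1}
\int\big(G+\tau\,\cC(Q_t)\big)e^{\varphi_t}dV\le C .
\end{equation}
Next multiply $\Delta v\ge-C$ by $\sup e^{-v}-e^{-v}$ and integrate against $d\mu_t$. Since $\sup e^{-v}\to0$,
\begin{equation}\label{eq:E2}
\int Q_t^{k\bar l}v_kv_{\bar l}\,e^{(1+p)\varphi_t}dV=\int e^{-v}|\partial v|_t^2\,e^{\varphi_t}dV\longrightarrow0 .
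\end{equation}
Finally, by Stokes' theorem, every $(0,1)$-form $\xi$ satisfies
\begin{equation}\label{eq:div}
\int a^{k\bar l}\nabla_k\xi_{\bar l}\,d\mu_t=0 .
\end{equation}

\begin{lemma}\label{lem:limit}
The $Q_t$ converge almost everywhere to some $Q\ge0$ with $\tr Q=1$. Let $F=\operatorname{Im}Q$ and $P=e^\varphi Q$.
\begin{itemize}
\item[(a)] Almost everywhere, $\cC(X)=0$ for all $X\in F$.
\item[(b)] $P$ has bounded variation. Almost everywhere its approximate derivative satisfies $(\nabla_YP)y=0$ for all $Y\in T'M$ and $y\in F^\perp$.
\item[(c)] Let $\Xi(x,Q)$ be a $(0,1)$-covector at $x$ depending on $(x,Q)$ in a $C^1$ way, and let $\nabla^h$ denote differentiation with $Q$ kept parallel. Then
$$\int Q^{k\bar l}(\nabla^h_k\Xi_{\bar l})(x,Q)\,e^{(1+p)\varphi}dV=0 .$$
\end{itemize}
\end{lemma}

\begin{proof}
Put $P_t=e^{\varphi_t}Q_t$. By \eqref{eq:Z},
$$\nabla_kP_t=W_kP_t^{1/2},\qquad W_k=e^{\varphi_t/2}\big(Z_k+(\partial_k\varphi_t)Q_t^{1/2}\big).$$
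By \eqref{eq:CS} and \eqref{eq:E1}, $W$ is bounded in $L^1$. Hence $P_t$ is bounded in $W^{1,1}$ and converges almost everywhere to a section of bounded variation. As $\tr P_t\to e^\varphi>0$, the $Q_t$ converge too. Part (a) follows from \eqref{eq:E1} and $\min\tau\to\infty$.

For (b), let $y$ be a smooth local section and $\eta_t=P_ty$. Then $|(\nabla_kP_t)y|\le C|W||\eta_t|^{1/2}$. Let $\chi_\delta(s)$ equal $1$ for $s\le\delta^2$ and $0$ for $s\ge\delta$, and be affine in $\log s$ in between. With $\chi=\chi_\delta(|\eta_t|)$ we get
$$\big|\nabla_k(\chi\eta_t)-\chi P_t\nabla_ky\big|\le C\big(\delta^{1/2}+|\log\delta|^{-1}\big)(|W|+1).$$
Let $t\to0$, so that $(|W|+1)dV$ tends weakly to a finite measure $\mathbf n$. The absolutely continuous part of the derivative of a $BV$ function is its approximate derivative \cite[Theorem 3.83]{AFP}. Thus, almost everywhere on $\{|Py|<\delta^2\}$,
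$$|(\nabla_kP)y|\le C\big(\delta^{1/2}+|\log\delta|^{-1}\big)\,d\mathbf n/dV .$$
Apply this to rational $\delta$ and to sections $y$ with constant rational coefficients in a local frame. Letting $y$ approach a vector of $\ker P$, and then $\delta\to0$, gives (b).

For (c), apply \eqref{eq:div} to $\xi=e^{-v}\Xi(x,Q_t)$. The term containing $\partial v$ tends to zero by \eqref{eq:E2}. The term containing $\nabla Q_t$ is at most $C\int(G/\tau)^{1/2}e^{\varphi_t}dV$, which tends to zero by \eqref{eq:E1}.
\end{proof}

For $X\in T'M$ let $\gamma_X$ be the geodesic with initial velocity $X+\ol X$. We keep writing $X$ for its parallel extension along $\gamma_X$.

\begin{proposition}\label{prop:leaf}
Through almost every $x\in M$ there passes an immersed totally geodesic complex submanifold $\Lambda$, complete and simply connected, with $T'_x\Lambda=F_x$. Let $N$ be its normal bundle, of rank $q$, and let $\Theta_X=R(X,\ol X)|_N$ be the curvature of $N$. Then the following hold.
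\begin{itemize}
\item[(i)] For $X\in T'\Lambda$ and $Y\in N$ we have $H(X)=|X|^2\theta(X,\ol X)$, $\theta(X,\ol Y)=0$ and
$$4\langle\Theta_XY,Y\rangle\le|X|^2\theta(Y,\ol Y)+|Y|^2\theta(X,\ol X).$$
\item[(ii)] $N$ has holomorphic sections $J_1,\dots,J_q$, orthonormal at $x$, with $\nabla^2_{X,X}J_i=0$ for all $X\in T'\Lambda$. If $\theta$ vanishes on $T'\Lambda$, then each $\theta(J_i,\ol J_j)$ is constant.
\item[(iii)] Let $h=(\langle J_i,J_j\rangle)$. For almost every $X\in F_x$, the number $y(s)=(X\log\det h)(\gamma_X(s))$ is defined for all rational $s$. If $y(s)\to0$ as $s\to+\infty$, then $y(s)=0$ for all rational $s$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: an invariant measure.} Consider triples $(x,Q,X)$ consisting of a point, a Hermitian endomorphism and a $(1,0)$-vector. Let $\Phi_s$ be the flow which moves $x$ along $\gamma_X$ and parallel translates $Q$ and $X$. Let $\mathbf m$ be the finite measure under which $x$ has density $e^{(1+p)\varphi}$, $Q=Q(x)$, and $X$ is Gaussian with covariance $Q(x)$.

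For a smooth compactly supported function $f$, Gaussian integration by parts gives
$${\mathbb E}_Q[X^k\nabla^h_kf]=Q^{k\bar l}\nabla^h_k\Xi_{\bar l},\qquad \Xi_{\bar l}={\mathbb E}_Q[\partial f/\partial\ol X^l].$$
Here $\Xi$ is $C^1$ on $\{Q\ge0\}$, because its $Q$-derivatives are means of further $X$-derivatives of $f$. By Lemma \ref{lem:limit}(c) and its conjugate, $\mathbf m$ is $\Phi_s$-invariant.

The flow preserves the rank of $Q$. Fix a rank $r$ occurring with positive measure and restrict to that set. Replacing $Q$ by its image, we regard $\mathbf m$ as an invariant measure on the tautological bundle over ${\rm Gr}_r(T'M)$. It is carried by
$$\Gamma=\{(x,F_x,X):X\in F_x\}.$$
Let $\cZ\subset{\rm Gr}_r(T'M)$ be the support of its projection. The support of $\mathbf m$ is the whole tautological bundle over $\cZ$. So the closed set $\cZ$ is invariant under parallel translation of an $r$-plane along the geodesics tangent to it.

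{\em Step 2: the tangent spaces of $\Gamma$.} The section $P$ is approximately differentiable almost everywhere. Hence, up to a null set, $F$ agrees with $C^1$ subbundles on countably many measurable pieces \cite[3.1.8, 3.1.16]{Fe}. At density points we may define $U_XY=(\nabla_YX)^\perp$ for $X\in F$ and $Y\in T'M$, where $\perp$ denotes projection to $F^\perp$. Taking adjoints in Lemma \ref{lem:limit}(b) gives $(\nabla_{\ol Y}X)^\perp=0$. So the derivative of $F$ in the real direction $Y+\ol Y$ is $X\mapsto U_XY$, which is complex linear in $Y$.

Thus $\Gamma$ is covered, up to a null set, by countably many $C^1$ submanifolds of dimension $2n+2r$, and $\mathbf m$ is equivalent to the Hausdorff measure on $\Gamma$. Two such submanifolds have the same tangent space at almost every point of their intersection. Therefore, at almost every point and for all rational $s$, $d\Phi_s$ maps the tangent space of $\Gamma$ onto the tangent space of $\Gamma$.

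The generator of the flow is also tangent to $\Gamma$ almost everywhere. Indeed, by invariance, Fubini's theorem and the density theorem, for almost every point of a piece the time $0$ is a density point of the times which the orbit spends in that piece. This gives $U_XY=0$ for $X,Y\in F$.

Under $d\Phi_s$ a tangent vector gives a Jacobi field along $\gamma_X$, whose $(1,0)$ part satisfies
\begin{equation}\label{eq:jac}
Y''+R(X,\ol X)Y-R(X,\ol Y)X=0 .
\end{equation}
For vectors tangent to $\Gamma$ we have $(Y')^\perp=U_XY$ at rational $s$. Choose $2n$ such fields whose initial values form a real basis. For small $s$ they define a smooth family of real linear maps $U(s)$ with $(Y')^\perp=U(s)Y$. By continuity $U(s)$ is complex linear and vanishes on $F$, which is parallel along $\gamma_X$. Differentiating at $s=0$ gives $(Y'')^\perp=(U'+U^2)Y$, and this is complex linear in $Y(0)$. Comparing with \eqref{eq:jac},
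\begin{equation}\label{eq:cod}
R(X,\ol Y)X\in F\qquad\text{for all }X\in F,\ Y\in T'M .
\end{equation}

{\em Step 3: the leaves.} By continuity, \eqref{eq:cod} and the identity $\cC|_F=0$ hold for every plane $F\in\cZ$. Polarizing \eqref{eq:cod} shows that these planes are curvature invariant. Cartan's theorem \cite{BCO} states that a plane exponentiates locally to a totally geodesic submanifold if its parallel translates along radial geodesics are curvature invariant. By Step 1 this applies to every plane of $\cZ$, and the tangent planes of the resulting submanifold lie in $\cZ$ again. These local pieces continue to complete leaves, and we pass to their universal covers.

The function $\cC\ge0$ vanishes at each $X\in F$. Its first variation in a direction $Y\perp F$, together with \eqref{eq:cod}, gives $\theta(X,\ol Y)=0$. The coefficient of $|\epsilon|^2$ in $\cC(X+\epsilon Y)$ gives the inequality in (i).

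{\em Step 4: the sections $J_i$.} Let $x$ be a density point of one of the pieces, and let $Y\in N_x$. Choose points $x_j\to x$ in that piece, with $F_{x_j}\in\cZ$, such that $(x_j-x)/\epsilon_j\to Y+\ol Y$ for some $\epsilon_j\to0$. Over compact subsets of $\Lambda$, the leaves through the $x_j$ are graphs of normal sections $\xi_j$. By smooth dependence on initial data, $\xi_j/\epsilon_j$ converges smoothly to a section $J$ with $J(x)=Y$ and $\nabla_XJ(x)=U_XY$.

All these graphs are complex and totally geodesic. Linearizing the two conditions and using \eqref{eq:cod}, we obtain
$$\nabla_{\ol X}J=0,\qquad\nabla^2_{V,V}J+\Theta_XJ=0\quad(V=X+\ol X).$$
Since $\nabla^2_{\ol X,X}J=-\Theta_XJ$, the second equation says that $\nabla^2_{X,X}J=0$. Also $J$ is determined by its $1$-jet at $x$, so it depends complex linearly on $Y$. Let the $J_i$ correspond to a unitary basis of $N_x$.

Suppose that $\theta$ vanishes on $T'\Lambda$. The identity $\theta(X,\ol Y)=0$ holds on all the nearby leaves. Differentiating it along $J$ gives
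$$(\nabla_J\theta+\nabla_{\ol J}\theta)(X,\ol Y)+\theta(\nabla_XJ,\ol Y)=0,\qquad Y\in N .$$
The same holds for $\sqrt{-1}J$, so the term with $\nabla_{\ol J}\theta$ may be dropped. Since $d\theta=0$, we get $(\nabla_X\theta)(J,\ol Y)+\theta(\nabla_XJ,\ol Y)=0$. Hence $X\theta(J_i,\ol J_j)=0$, and by conjugation $\ol X\theta(J_i,\ol J_j)=0$. This proves (ii).

By \eqref{eq:jac} and \eqref{eq:cod}, the normal parts of the Jacobi fields of Step 2 are exactly the linear combinations of the $J_i$ along $\gamma_X$. So at rational $s$ the $J_i$ form a basis of $N$ and satisfy $\nabla_XJ_i=U_XJ_i$. Thus $y(s)$ is the value of the measurable function $\tr(U_X|_N)$ at the image of $(x,F_x,X)$ under $\Phi_s$. Now (iii) follows from the Poincar\'e recurrence theorem for $\Phi_1$.
\end{proof}

\section{The sign of the Ricci curvature}

\begin{proposition}\label{prop:sign}
We have $\theta\ge0$ on $M$. Moreover, for almost every $x$, $R(X,\ol X,\cdot,\cdot)=0$ for all $X\in F_x$.
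\end{proposition}

\begin{proof}
Let $\Lambda$ be a leaf as in Proposition \ref{prop:leaf}, of dimension $r$. By (ii) and the Hermitian symmetry of $h$, the real and imaginary parts of the entries of $h$ are Killing potentials on $\Lambda$. That is, they solve $\nabla^2_{X,X}\xi=0$.

{\em Step 1: $\theta|_\Lambda$ is parallel.} By (i), the curvature of $\Lambda$ is
$$R_{i\bar jk\bar l}=\tfrac14\big(\theta_{i\bar j}g_{k\bar l}+\theta_{k\bar l}g_{i\bar j}+\theta_{i\bar l}g_{k\bar j}+\theta_{k\bar j}g_{i\bar l}\big).$$
Suppose $r\ge2$, and let $X,Y\in T'\Lambda$ be orthonormal. We use the second Bianchi identity and $d\theta=0$. The equation $\nabla_YR_{X\ol XX\ol X}=\nabla_XR_{Y\ol XX\ol X}$ gives $\nabla_Y\theta_{X\ol X}=0$. Then $\nabla_YR_{X\ol XX\ol Y}=\nabla_XR_{Y\ol XX\ol Y}$ gives $\nabla_X\theta_{X\ol X}=0$. Hence $\theta|_\Lambda$ is parallel.

Suppose $r=1$ and that the curvature $H$ of $\Lambda$ is not constant. For a unit vector $X$ we have $H=\kappa\rho(X,\ol X)$ and $\tr\Theta_X=\rho(X,\ol X)-H$. So, where $\det h>0$,
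\begin{equation}\label{eq:det}
\nabla^2_{X,\ol X}\log\det h=\beta H,\qquad\beta=1-\frac1\kappa>0 .
\end{equation}
In particular $h$ is not constant. The Killing fields of a surface of nonconstant curvature form a space of dimension at most one. So, after a unitary change of the $J_i$, we have $h={\rm diag}(1+e_i\xi)$, where $\xi$ is a nonconstant Killing potential, the $e_i$ are real constants, and $e_1>0$.

The surface $\Lambda$ is a surface of revolution, and $\xi$ is strictly monotone along its meridians \cite{Ta}. The range $I$ of $\xi$ is bounded below, since $h\ge0$. Write $|X\xi|^2=\psi(\xi)$. Differentiating twice gives $\nabla^2_{X,\ol X}\xi=\psi'$ and $H=-\psi''$. By completeness, $\liminf\psi=0$ at each finite end of $I$. With $\ell=\sum e_i/(1+e_i\xi)$, equation \eqref{eq:det} reads $(\psi\ell)'=-\beta\psi''$ in the interior of $I$. Thus
$$\beta\psi'+\psi\ell=c$$
for some constant $c$.

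At a zero of $\psi'$ we have $\beta\psi''=-\psi\ell'>0$. So if $\psi'\le0$ at some interior point, then $\psi'<0$ everywhere to the left of it. This contradicts $\liminf\psi=0$ at the lower end of $I$. Hence $\psi'>0$. It follows that $\xi$ is strictly convex and that $I$ is unbounded above, so all $e_i\ge0$. It also follows that $\psi\ell\le c$.

Along every $\gamma_X$ on which $\xi$ initially does not decrease, we therefore have $\xi\to\infty$, and for $s>0$
$$0<|y(s)|=|X|\,\ell\sqrt\psi\le|X|\sqrt{c\ell}\longrightarrow0 .$$
This contradicts (iii). So $H$ is constant.

{\em Step 2: $\Lambda$ is flat.} If $\theta|_\Lambda$ has a positive eigenvalue, then its eigenspace is tangent to a de Rham factor ${\mathbb P}^j$ of $\Lambda$. Let $L$ be a line through $x$ in this factor. The bundle $T'\Lambda|_L$ has degree $j+1$. The bundle $N|_L$ has nonnegative degree, because $J_1\wedge\dots\wedge J_q\not\equiv0$. So $c_1(M)\cdot L\ge2$. On the other hand $L$ is totally geodesic and has curvature $H=\theta$, so $\kappa\,c_1(M)\cdot L=2$. This forces $0<\kappa\le1$, which is excluded. Hence $\theta|_F\le0$ almost everywhere.

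By Lemma \ref{lem:limit}(c), the integral $\int\chi(Q)e^{(1+p)\varphi}dV$ depends only on the class of a closed $(1,1)$-form $\chi$. Since $[\theta]$ is nef, the integral is nonnegative for $\chi=\theta$. So $\theta|_F=0$ almost everywhere. By Step 1, $\theta$ vanishes on $T'\Lambda$, and $\Lambda={\mathbb C}^r$ is flat.

{\em Step 3: $\theta\ge0$.} Take a unit vector $X\in F_x$ whose direction satisfies (iii). Restrict everything to the line ${\mathbb C}X\subset\Lambda$, with $X=\partial_z$, and write $\Theta=\Theta_X$. By (ii),
$$h=\mathrm{Id}+Az+A^*\bar z+D|z|^2$$
with constant matrices $A$ and $D\ge0$, and $\theta$ is a constant Hermitian form on the span $\mathcal J$ of the $J_i$. For $J\in\mathcal J$ we have
$$\langle\Theta J,J\rangle=|\nabla_zJ|^2-D(J),\qquad D(J):=\partial_z\partial_{\bar z}|J|^2 .$$
If $D(J)=0$, this is nonnegative. If $D(J)>0$, then
$$|\nabla_zJ|^2\ge\frac{\big|\partial_z|J|^2\big|^2}{|J|^2}\longrightarrow D(J)\qquad(z\to\infty).$$
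In both cases (i) gives $\theta(J,\ol J)\ge4\liminf_{z\to\infty}\langle\Theta J,J\rangle\ge0$. Since $\theta(F,\cdot)=0$, we get $\theta\ge0$ at $x$. By continuity $\theta\ge0$ everywhere.

{\em Step 4: $\Theta=0$.} As $\tr\Theta=\rho(X,\ol X)=0$, we have $\det h=|f|^2$ for an entire function $f$. It has polynomial growth, so it is a polynomial. Then $y=f'/f\to0$, and (iii) shows that $\det h\equiv1$.

Let $N_0\subset N$ be the subbundle spanned by the kernel of $\theta$ in $\mathcal J$. Let $h_0$ and $h_1$ be the induced metrics on $N_0$ and $N/N_0$, written in constant bases. Since $\theta\le Ch$, the matrix $h_1$ is bounded below by a fixed positive definite matrix. As $\det h_0\det h_1$ is constant, the polynomial $\det h_0$ is bounded, hence constant. Thus
$$0=\partial_z\partial_{\bar z}\log\det h_0=-\tr_{N_0}\Theta+|\mathrm{II}|^2,$$
where $\mathrm{II}$ is the second fundamental form of $N_0$. By (i), the form $\langle\Theta\,\cdot,\cdot\rangle$ is non-positive on $N_0$. So it vanishes on $N_0$, and $N_0$ is parallel.

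The matrix $h_1$ is a Schur complement of $h$, and $\det h_0$ is constant, so its entries are polynomials. It is bounded below and has constant determinant. So it is bounded, hence constant. Therefore $N_0^\perp\cong N/N_0$ is flat too, and $\Theta=0$.

This holds for almost all $X\in F_x$, hence for all. Together with Step 2 and \eqref{eq:cod}, it gives $R(X,\ol X,\cdot,\cdot)=0$.
\end{proof}

\section{Fanoness of the nonflat factor}

\begin{theorem}\label{thm:par}
Almost everywhere, $F$ agrees with a parallel flat subbundle of rank $m$.
\end{theorem}

\begin{proof}
{\em Step 1: better estimates.} We now know that $\alpha\ge0$. We use the following estimate of Guo, Phong, Tong and Wang \cite[Theorem 1]{GPTW}. If $\alpha\ge0$ and the normalized volume densities of $\alpha+t\omega+\ddb\varphi_t$ are uniformly bounded, where $\sup\varphi_t=0$, then the $\varphi_t$ are uniformly bounded. Hence $d\mu_t$ is comparable to $dV$. The maximum principle in \eqref{eq:v} then shows that $B_t=ta$ is uniformly bounded.

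We have $\int\alpha(a)d\mu_t\le n$ and $\Delta\varphi_t=n-\alpha(a)-t\tau$. Integration by parts therefore bounds $\int|\partial\varphi_t|_t^2d\mu_t$, and integration of \eqref{eq:tau} bounds $t\int|\nabla\iota|_t^2d\mu_t$. So
\begin{equation}\label{eq:E3}
\int\big(|\partial\varphi_t|_t^2+|\nabla B_t|_t^2\big)dV\le C .
\end{equation}
By \eqref{eq:CS}, $B_t$ converges almost everywhere, and its limit is $B=(\tr B)Q$. For the elementary symmetric functions $\sigma_k$, a computation in cohomology gives
\begin{equation}\label{eq:sigma}
\int\sigma_m(B_t)\,d\mu_t\to1,\qquad\int\sigma_{m+1}(B_t)\,d\mu_t=O(t).
\end{equation}
So $B$ has rank at most $m$, and rank $m$ on a set of positive measure.

{\em Step 2: $B$ has no eigenvalues in $(0,1)$.} Let $\psi$ be a smooth function on ${\mathbb R}$ and put $b=B\psi(B)$. Apply \eqref{eq:div} to $te^{-\varphi_t}\psi(B_t)\xi$. The terms in which $\varphi_t$ or $B_t$ is differentiated are $O(\sqrt t)$, by \eqref{eq:E3} and the inequality $|B_t\partial f|\le C\sqrt t\,|\partial f|_t$. In the limit, $\int b^{k\bar l}\nabla_k\xi_{\bar l}\,dV=0$. Since $\alpha(b)=0$, we obtain
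\begin{equation}\label{eq:pair}
\int\chi(b)\,dV=t\int\tr b\,dV\qquad\text{for every }\chi\in[\omega_t].
\end{equation}
Take $\chi=\omega_t$, and take $\psi\ge0$ supported in $(0,1)$. Since $\omega_t(b)=t\tr(B_t^{-1}b)$, Fatou's lemma gives $\int\tr\big(\psi(B)(1-B)\big)dV\le0$. Hence $\psi(B)=0$.

{\em Step 3: $B$ has rank $m$ almost everywhere.} This is a form of De Giorgi's isoperimetric lemma. We use the segment inequality of Cheeger and Colding \cite[Theorem 2.11]{CC}. On a compact manifold with $\Ric\ge-K$ and normalized volume $\mu$, for subsets $A_1,A_2$ of a ball of radius $d$ and any $f\ge0$, it gives
$$\int_{A_1\times A_2}\Big(\int_{\gamma_{xy}}f\Big)d\mu\,d\mu\le C(n,K,d)\int f\,d\mu ,$$
where $\gamma_{xy}$ is a minimizing geodesic from $x$ to $y$.

Apply it first to $g$, with $f=(\tr_gg_t)^{1/2}$. We find that the mean $g_t$-distance between two points is bounded. So $g_t$-balls of a fixed large radius carry all but an arbitrarily small part of $\mu_t$.

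Let $f_t$ be the $m$-th largest eigenvalue of $B_t$. It converges almost everywhere to a function with values in $\{0\}\cup[1,\infty)$, and the limit is at least $1$ on a set of positive measure. Suppose that it also vanishes on a set of positive measure. Then the sets $\{f_t<\frac13\}$ and $\{f_t>\frac23\}$ meet a $g_t$-ball of fixed radius in sets $A_1,A_2$ with $\mu_t(A_i)\ge C^{-1}$. By \eqref{eq:MA} and $\theta\ge0$ we have $\Ric(\omega_t)\ge-\omega_t$. The segment inequality for $g_t$ and \eqref{eq:E3} now give
$$C^{-1}\le\int_{\{\frac13\le f_t\le\frac23\}}|\nabla B_t|_t\,d\mu_t\le C\mu_t\big(\{\tfrac13\le f_t\le\tfrac23\}\big)^{1/2}\longrightarrow0,$$
which is absurd.

So $F=\operatorname{Im}B$ has rank $m$. The orthogonal projection $\pi$ onto $F$ equals $B\psi(B)$ for a suitable $\psi$, so \eqref{eq:pair} holds for $b=\pi$. If $m=n$, Proposition \ref{prop:sign} finishes the proof. Assume $m<n$.

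{\em Step 4: two heat flows.} Regard $\pi$ as a $(1,1)$-form. The Hodge Laplacian of $g$ is $\Box=\nabla^*\nabla+\mathcal W$. The Weitzenb\"ock term $\mathcal W\pi$ is a linear combination of $\rho\pi+\pi\rho$ and $R(\pi,\cdot,\cdot)$. So $\mathcal W\pi=0$ almost everywhere, by Proposition \ref{prop:sign}.

For small $s>0$ put $\Pi_s=e^{-s\nabla^*\nabla}\pi$. By the maximum principle, $\Pi_s\ge0$, $\tr\Pi_s=m$ and $|\Pi_s|^2\le m$. With $\mathcal L=\partial_s+\nabla^*\nabla$ we have
$$\mathcal L|\Pi_s|^2=-2|\nabla\Pi_s|^2,\qquad\mathcal L|\nabla\Pi_s|^2\le C(|\nabla\Pi_s|^2+1).$$
Apply the maximum principle to $(s-s_0)|\nabla\Pi_s|^2+|\Pi_s|^2$ and let $s_0\to0$. This gives
\begin{equation}\label{eq:bern}
s|\nabla\Pi_s|^2\le m-|\Pi_s|^2+Cs^2 .
\end{equation}
In particular $|\mathcal L(\mathcal W\Pi_s)|\le C(|\nabla\Pi_s|+1)\le Cs^{-1/2}$. The initial value of $\mathcal W\Pi_s$ is zero, so Duhamel's formula gives $|\mathcal W\Pi_s|\le Cs^{1/2}$. Since $(\partial_s+\Box)\Pi_s=\mathcal W\Pi_s$, a second application gives
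$$|\Pi_s-e^{-s\Box}\pi|\le Cs^{3/2}.$$
The operator $e^{-s\Box}$ is self-adjoint and preserves the class of $\omega_t$. So \eqref{eq:pair} and \eqref{eq:CS} yield
\begin{equation}\label{eq:heat}
\int\omega_t(\Pi_s)\,dV\le C(t+s^{3/2}).
\end{equation}

{\em Step 5: $\pi$ is parallel.} Let $\pi_t$ be the projection onto the span of the first $m$ eigenvectors of $a$. Then $\pi_t\to\pi$ almost everywhere, and
$$\tr\big((1-\pi_t)\Pi_s\big)\le a_{m+1}\,\omega_t(\Pi_s).$$
On $\{f_t\ge\frac12\}$ we have $a_{m+1}\le2^mt^{-1}\sigma_{m+1}(B_t)$, and the integral of the right side is bounded by \eqref{eq:sigma}. Apply the Cauchy-Schwarz inequality on this set, use \eqref{eq:heat}, and let $t\to0$. We obtain
$$\int\big(m-\tr(\pi\Pi_s)\big)^{1/2}dV\le Cs^{3/4}.$$
Since $|\Pi_s-\pi|^2\ge0$, we have $m-|\Pi_s|^2\le2\big(m-\tr(\pi\Pi_s)\big)$. So \eqref{eq:bern} gives $\int|\nabla\Pi_s|\,dV\le Cs^{1/4}$. Letting $s\to0$, we see that $\nabla\pi=0$ in the sense of distributions. Thus $F$ is smooth and parallel, and it is flat by Proposition \ref{prop:sign}.
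\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\kappa>2$]
The class $c_1(M)$ is nef by Proposition \ref{prop:nef}. Let $k$ be the dimension of the flat de Rham factor. The form $\rho$ vanishes on this factor, so $\nu\le n-k$. Theorem \ref{thm:par} gives the reverse inequality, so $k=n-\nu$.

If $k=0$, then $M$ is Fano by Proposition \ref{prop:big}, and hence simply connected. If $k>0$, then $\Ric\ge0$ by Proposition \ref{prop:sign}. By Cheeger and Gromoll \cite{CG}, the universal cover is ${\mathbb C}^k\times M_1$ with $M_1$ compact. The factor $M_1$ satisfies $(*_\kappa)$ and has no flat factor, so it is Fano by the first case.
\end{proof}

The endpoint $\kappa=2$ is treated in \S6. Corollary \ref{cor:alb} is trivial if $k=0$. If $k>0$, it follows from Theorem \ref{thm:main} and the structure theorem for $\Ric\ge0$ of Campana, Demailly and Peternell \cite{CDP}.

\section{Non-positive cases and the range of $\kappa$}

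\begin{proof}[Proof of Theorem \ref{thm:neg}]
For $\kappa<0$ the class $[\alpha]$ is a positive multiple of $c_1(K_M)$. As above, Proposition \ref{prop:nef} gives nefness, Theorem \ref{thm:par} gives $k=n-\nu$, and Proposition \ref{prop:big} gives ampleness when $k=0$.
\end{proof}

The conditions CQB$_1\le0$ and $^d$CQB$_1\le0$ imply $(*_{-n})$ and $(*_{-1})$ respectively. So Theorem \ref{thm:neg} contains the ampleness result of \cite[\S5]{NZ}. It also applies when $\Ric^+\le0$, which is $(*_{-1})$. By \cite[Lemma 2.2]{CLT}, it applies as well when the $k$-Ricci curvature is non-positive for some $1<k<n$.

We turn to the remaining positive values of $\kappa$.

\begin{proposition}\label{prop:rest}
If $(*_\kappa)$ holds with $1<\kappa\le2$, then $c_1(M)$ is nef. If moreover $c_1^n>0$, then $M$ is Fano.
\end{proposition}

\begin{proof}
Suppose that $t_0=\inf\{t:[\rho]+t[\omega]\text{ is K\"ahler}\}$ is positive. Put $c=2-\kappa/2\in[1,\frac32)$. Choose $s>t_0$ with $3t_0-2cs>0$, and a K\"ahler form $\chi=\rho+s\omega+\ddb\psi$. We apply \eqref{eq:MA} and \eqref{eq:logtau} with $\theta=\kappa\rho+2c\chi$. Then
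$$\alpha=\rho+c(s\omega+\ddb\psi),\qquad\tfrac12\theta=2\alpha-c(s\omega+\ddb\psi).$$
The class $[\alpha]+t[\omega]$ is K\"ahler exactly when $t>t_0-cs$. For $t_0-cs<t<0$ we get
$$\Delta(\log\tau-2u_t-c\psi)\ge(3t+cs)\tau-1-2n\ge(3t_0-2cs)\tau-1-2n .$$
As in Proposition \ref{prop:nef}, this gives $\omega_t\ge C^{-1}\omega$, which is impossible for $t$ close to $t_0-cs$. The last assertion follows from Proposition \ref{prop:big}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\kappa=2$]
By Proposition \ref{prop:rest} we may assume that $c_1(M)$ is nef and $c_1^n=0$. Put $\theta=2\rho$. Using Yau's theorem, choose $\omega_t=\rho+t\omega+\ddb\varphi_t$ with $\sup\varphi_t=0$ and with $\omega_t^n$ a constant multiple of $\omega^n$. Then $\Ric(\omega_t)=\theta/2$, and $v=\log\tau-\varphi_t$ satisfies
$$\Delta v=G+\tau\,\cC(Q_t)+t\tau-n .$$
So \eqref{eq:E1} holds, and \eqref{eq:E2} and Lemma \ref{lem:limit}(c) hold with the exponent $1+p$ replaced by $1$. The rest of \S3 and \S4 applies unchanged and gives $\Ric\ge0$. Hence $(*_3)$ holds, and we are in the case already proved.
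\end{proof}

For $1<\kappa<2$, the volume form needed in \S3 involves a negative power of $e^{\varphi}$. We do not know that it is integrable, and this is why the range is left open.

We close with two examples. First let $0<\kappa\le1$ and $M=\Sigma\times{\mathbb P}^d$, where $\Sigma$ is a compact curve with $\Ric=H=-1$, and ${\mathbb P}^d$ has $H=2$ and $\Ric=d+1$. Take a unit vector whose $\Sigma$-component has squared length $w$. Then
$$\kappa\Ric-H=\kappa(d+1)(1-w)-2(1-w)^2+w^2-\kappa w\ge(1-w)\big(\kappa(d+1)-3\big).$$
So $(*_\kappa)$ holds for large $d$. There is no flat factor, but $c_1(M)$ is not nef. Thus Theorem \ref{thm:main} fails for every $\kappa\in(0,1]$.

Next let $M$ be the Fano threefold ${\mathbb P}(\mathcal O\oplus\mathcal O(2))$ over ${\mathbb P}^2$, and let $L$ be a line in the section with normal bundle $\mathcal O(-2)$. Then $c_1(M)\cdot L=1$, and $T'M|_L$ has a quotient of degree $-2$. The condition CQB$_1\ge0$ implies $(*_1)$, which would force $c_1(M)\cdot L\ge2$ by \eqref{eq:GB}. The condition $^d$CQB$_1\ge0$ says that $T'M\otimes K_M^{-1}$ is Griffiths semipositive, but on $L$ this bundle has a quotient of degree $-1$. So $M$ has no metric satisfying either condition, although it has metrics to which Theorem \ref{thm:main} applies.

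\end{document}
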